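\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\shape}{shape}
\DeclareMathOperator{\word}{word}
\DeclareMathOperator{\charge}{charge}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\CT}{CT}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ll}{\boldsymbol{\lambda}}
\newcommand{\mm}{\boldsymbol{\mu}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}

\title{Charge and catabolism formulas for Kostka--Shoji polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

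\begin{document}

\begin{abstract}
We prove a positive charge formula for all Kostka--Shoji polynomials of the wreath products $\Z_r\wr\mathfrak S_n$. At $r=1$ it is the theorem of Lascoux--Sch\"utzenberger, and at $r=2$ it counts the local intersection cohomology of the enhanced nilpotent cone. It follows from a catabolism rule for the dominant quiver Hall--Littlewood functions of every nonbranching quiver, of the kind conjectured by Orr--Shimozono. We also prove their higher cohomology vanishing conjecture for these quivers.
\end{abstract}

\maketitle

\section{Introduction}

Kostka--Foulkes polynomials link symmetric functions \cite{Mac} with the geometry of nilpotent orbits, and Lascoux--Sch\"utzenberger \cite{LS} expressed them as generating functions for the charge statistic on tableaux. Shoji \cite{Sh01,Sh04} introduced analogues $K_{\ll\mm}(t)$ for $\Z_r\wr\mathfrak S_n$, indexed by pairs of $r$-partitions. For $r=2$ these describe the intersection cohomology of the enhanced nilpotent cone \cite{AH} and the cohomology of exotic Springer fibers \cite{Ka17,SS}.

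Finkelberg--Ionov \cite{FI} proposed a formula for $K_{\ll\mm}(t)$ as an Euler characteristic on Lusztig's convolution diagram for the cyclic quiver, and Shoji \cite{Sh18} proved it. Nonnegativity follows from a vanishing theorem \cite{FI,Hu}. Kato \cite{KaG} realized the same polynomials using modules over a parahoric subalgebra of an affine Lie algebra. A charge formula is known when only the last component of $\mm$ is nonempty \cite{LiuShoji,OS2}.

Orr--Shimozono \cite{OS1} placed these polynomials in a larger family, the Schur coefficients of \emph{quiver Hall--Littlewood functions}. For dominant data they conjectured that the higher cohomology vanishes. For \emph{nonbranching} quivers, which are disjoint unions of oriented cycles and paths, they also conjectured a formula in terms of catabolizable multitableaux. For the quiver with one loop, these are conjectures of Broer and of Shimozono--Weyman \cite{SW}, proven by Kato \cite{KaC} and by Blasiak--Morse--Pun \cite{BMP} respectively. Orr--Shimozono \cite{OS2} found a tableau formula for certain parabolic data on the cyclic quiver. To our knowledge, both problems have remained open for general dominant data on a cycle of length $r\ge2$. We solve both. All terms are defined in Section~\ref{sec:background}.

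\begin{theorem}\label{thm:cat}
Let $\dd$ be a dominant datum for the cyclic quiver with $r\geq1$ vertices, with any labeling of its rows. Its quiver Hall--Littlewood function is
\begin{equation}\label{eq:main}
H_{\dd}=\sum_{\TT\in\CT(\dd)}\wt(\TT)\,s_{\shape(\TT)}(\x),
\end{equation}
where $\CT(\dd)$ is the set of $\dd$-catabolizable $r$-tableaux and $\wt(\TT)$ is a monomial recording the letters moved along each arrow.
\end{theorem}

For Shoji's polynomials, the weight is governed by the classical charge.

\begin{theorem}\label{thm:charge}
For all $r$-partitions $\ll,\mm$ of $n$,
\begin{equation}
K_{\ll\mm}(t)=t^{\sum_{c=0}^{r-1}c\,(|\mu^{(c)}|-|\lambda^{(c)}|)}\sum_{\substack{\TT\in\CT(\mm)\\ \shape(\TT)=\ll}}t^{\,r\cdot\charge(\TT)}.
\end{equation}
Here $\CT(\mm)$ consists of the $\mm$-catabolizable $r$-tableaux, which have content $\mu^{(0)}+\cdots+\mu^{(r-1)}$.
\end{theorem}

\begin{theorem}\label{thm:vanish}
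For every dominant datum $\dd$, the bundle $\mathcal W_\dd$ on the convolution diagram $\mathcal Z_\dd$ satisfies $H^i(\mathcal Z_\dd,\mathcal W_\dd)=0$ for all $i>0$.
\end{theorem}

Paths are obtained from cycles by setting one arrow parameter to zero, and disjoint unions give products. Hence Theorems~\ref{thm:cat} and~\ref{thm:vanish} cover all nonbranching quivers. We make no claim about quivers with branching. Our conventions for arrows and labels may differ from those of \cite{OS1}, so we give every definition in full.

Our proof of Theorem~\ref{thm:cat} resembles in outline the computation of the Frobenius series of the wreath product superspace coinvariant ring by Bhattacharya--Corteel--Jiang--Lentfer--Rhoades \cite{BCJLR}. They expand a sum over $r$-tableaux by colored RSK, and then check, by inserting an extreme letter, a recursion given by skewing in one alphabet at a time. We do the same, with a recursion that skews in one alphabet and adds rows in the neighboring one. Our recursion has signs. To cancel them we use affine Demazure crystals, an idea due to Blasiak--Morse--Pun \cite{BMP} for $r=1$. The new ingredient is to arrange all $r$ alphabets around a single affine Dynkin diagram, so that a catabolism step moves the boundary between two alphabets. The proof of Theorem~\ref{thm:vanish} is the geometric form of this picture. It extends the compactification method of \cite{KaC}, using Lusztig's lattice model for the cyclic quiver \cite{Lu}.

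Section~\ref{sec:background} collects background. Section~\ref{sec:main} proves Theorem~\ref{thm:cat}. Section~\ref{sec:charge} proves Theorem~\ref{thm:charge} and applies it to the enhanced nilpotent cone. Section~\ref{sec:vanish} proves Theorem~\ref{thm:vanish}.

\section{Background}\label{sec:background}

Fix $r\ge1$ and let $\N=\{0,1,\ldots\}$. The \emph{colors} $0,\ldots,r-1$ are read modulo $r$. The cyclic quiver has an arrow $c\to c+1$, with parameter $t_c$, for each color $c$.

\subsection{$r$-tableaux and charge}
Tableaux are semistandard and in English notation. The word $\word(T)$ lists the rows of $T$ from bottom to top, and $P(w)$ is the tableau Knuth equivalent to a word $w$. An \emph{$r$-tableau} is a tuple $\TT=(T^{(0)},\ldots,T^{(r-1)})$ of tableaux. Its shape is an $r$-partition $\ll=(\lambda^{(0)},\ldots,\lambda^{(r-1)})$. Put $s_{\ll}(\x)=\prod_c s_{\lambda^{(c)}}(\x^{(c)})$, where $\x^{(0)},\ldots,\x^{(r-1)}$ are separate alphabets.

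Let $w$ be a word with partition content. Scan it cyclically from right to left, starting at the right end, and select the first $1$, then the next $2$, and so on up to the largest letter. The selected $1$ has index $0$, and the index grows by one whenever the scan wraps around. Delete the selected letters and repeat. The sum of all indices is $\charge(w)$. Charge is constant on Knuth classes, and
\begin{equation}\label{eq:cyclage}
\charge(wy)=\charge(yw)+1\quad\text{for every letter }y\neq1;
\end{equation}
see \cite{LS,Lot}. We set $\word(\TT)=\word(T^{(0)})\cdots\word(T^{(r-1)})$ and $\charge(\TT)=\charge(\word(\TT))$.

\subsection{Quiver Hall--Littlewood functions}
For an integer vector $\alpha$, define $s_\alpha$ by the Jacobi--Trudi determinant. Let $\mathsf S^c_\beta$ be the operator sending $s_\lambda(\x^{(c)})$ to $s_{(\beta,\lambda)}(\x^{(c)})$, linear over the other alphabets. For $\nu\in\N^a$, the \emph{quiver current} of \cite{OS1} is
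\begin{equation}\label{eq:current}
\mathsf H^c_\nu=\sum_{\alpha\in\N^a}t_c^{|\alpha|}\;\mathsf S^c_{\nu+\alpha}\;h_\alpha(\x^{(c+1)})^\perp .
\end{equation}

\begin{definition}
A \emph{datum} $\dd$ is a sequence of \emph{steps} $(c_1,\nu^1),\ldots,(c_s,\nu^s)$, where $c_k$ is a color and $\nu^k\in\N^{a_k}$ with $a_k\geq 1$. The entries of the $\nu^k$, zeros included, are the \emph{rows} of $\dd$, and the rows of step $k$ have color $c_k$. The datum is \emph{dominant} if the rows of each color, read in order, weakly decrease. Set
\[
H_\dd=\mathsf H^{c_1}_{\nu^1}\cdots\mathsf H^{c_s}_{\nu^s}(1).
\]
\end{definition}

Let $m=(m_1,\ldots,m_\ell)$ list all rows in order, and let row $i$ have color $c(i)$ and belong to step $k(i)$. The Jacobi--Trudi determinant gives $h_j^\perp s_\alpha=\sum_\beta s_{\alpha-\beta}$, over nonnegative $\beta$ with $|\beta|=j$. Therefore
\begin{equation}\label{eq:raising}
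H_\dd=\prod_{\substack{k(i)<k(j)\\ c(j)=c(i)+1}}\big(1-t_{c(i)}R_{ij}\big)^{-1}\;s_m .
\end{equation}
Here the raising operator $R_{ij}$ adds $1$ to entry $i$ of the subscript and subtracts $1$ from entry $j$, and $s_m$ is the product over $c$ of the Schur functions in $\x^{(c)}$ indexed by the entries of color $c$.

For an $r$-partition $\mm$, padded with zeros, let $\dd(\mm)$ be the dominant datum with the one-row steps
\[
(0,\mu^{(0)}_1),\ldots,(r-1,\mu^{(r-1)}_1),\ (0,\mu^{(0)}_2),\ldots,(r-1,\mu^{(r-1)}_2),\ \ldots.
\]
The \emph{Kostka--Shoji polynomial} $K_{\ll\mm}(t)$ is the coefficient of $s_{\ll}$ in $H_{\dd(\mm)}$ when every $t_c$ equals $t$. By \eqref{eq:raising} this is the polynomial of \cite{FI}, which agrees with Shoji's $K^-_{\ll\mm}(t)$ by \cite{Sh18}.

\subsection{Catabolism}
A \emph{labeling} of $\dd$ assigns a positive integer to each row, so that the labels weakly increase along the list of rows and rows of the same color have distinct labels. For example, row $i$ may be labeled $i$. The \emph{content} of $\dd$ is the multiset with $m_i$ copies of the label of row $i$, for each $i$.

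\begin{definition}\label{def:cat}
Let $(c,\nu)$ be a step whose rows have labels $j_1<\cdots<j_a$. It \emph{applies} to an $r$-tableau $\TT$ if row $i$ of $T^{(c)}$ contains at least $\nu_i$ copies of $j_i$, for $1\le i\le a$. In that case it acts as follows.
\begin{enumerate}
\item Remove the first $a$ rows of $T^{(c)}$. Delete $\nu_i$ copies of $j_i$ from the $i$th of them, leaving a word $w_i$.
\item With $w=w_a\cdots w_1$, replace $T^{(c+1)}$ by $P(w\cdot\word(T^{(c+1)}))$.
\end{enumerate}
This move has weight $t_c^{|w|}$. An $r$-tableau with the content of $\dd$ is \emph{$\dd$-catabolizable} if the steps of $\dd$ apply to it one after another. The product of their weights is $\wt(\TT)$.
\end{definition}

We write $\CT(\mm)$ for $\CT(\dd(\mm))$ with the row $\mu_j^{(c)}$ labeled $j$.

\begin{example}
Let $r=2$ and $\mm=((1),(1,1))$. The set $\CT(\mm)$ has seven elements. A slash separates rows.
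\[
\begin{array}{c|ccccccc}
\TT&(1,\,1/2)&(12,\,1)&(1/2,\,1)&(11/2,\,\varnothing)&(1,\,12)&(11,\,2)&(112,\,\varnothing)\\\hline
\charge&0&0&0&0&1&1&1\\
\wt&1&t&t&t^2&t^2&t^3&t^4
\end{array}
\]
For instance, the four steps act by $(11,2)\to(\varnothing,12)\to(2,\varnothing)\to(\varnothing,2)\to(\varnothing,\varnothing)$. Thus $K_{((2),(1)),\mm}(t)=t+t^3$.
\end{example}

\subsection{Arrays and colored RSK}
Fix $M\ge3$. An \emph{array} is a family $b=(b_v)_{v\in\Z/M}$ of weakly increasing words, and $x^b=\prod_v x_v^{|b_v|}$.

To form the \emph{$v$-signature} of $b$, list the letters of $b_v$ and $b_{v+1}$ in increasing order, with ties listing $b_{v+1}$ first. Write $+$ for a letter of $b_v$ and $-$ for a letter of $b_{v+1}$, and repeatedly cancel adjacent pairs $+-$. The operator $\te_v$ moves the letter of the rightmost surviving $-$ to $b_v$. The operator $\tf_v$ moves the letter of the leftmost surviving $+$ to $b_{v+1}$. Each gives $0$ if there is no such sign. The arrays in which $j$ occurs $n_j$ times then form the $\widehat{\mathfrak{sl}}_M$-crystal $B^{1,n_1}\otimes B^{1,n_2}\otimes\cdots$, a product of one-row Kirillov--Reshetikhin crystals in Kashiwara's tensor convention.

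A \emph{frame} is a strictly decreasing sequence of integers $(p_c)_{c\in\Z}$ with $p_{c+r}=p_c-M$. Its \emph{block} $c$ is the ordered set of positions $p_c+1,\ldots,p_{c-1}$, read modulo $M$. So block $c+1$ ends just before block $c$ begins. The nodes $p_c$ are \emph{boundary nodes}, and $J_c=\{p_c+1,\ldots,p_{c-1}-1\}$ is the set of \emph{interior nodes} of block $c$. We regard the variables $x_v$ of block $c$ as a finite alphabet of color $c$. The $r$-tableau $\TT(b)$ of an array in this frame is
\[
T^{(c)}(b)=P(b_{p_{c-1}}\cdots b_{p_c+2}\,b_{p_c+1}).
\]
Applying RSK and its crystal structure \cite{vL} in each block gives the following form of the colored RSK correspondence.

\begin{lemma}\label{lem:RSK}
Fix a frame.
\begin{enumerate}
\item For every $r$-tableau $\TT$, we have $\sum_{\TT(b)=\TT}x^b=s_{\shape(\TT)}$, evaluated in the block alphabets.
\item The operators at interior nodes preserve $\TT(b)$.
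\item The component of $b$ under the operators indexed by $J_c$ is an irreducible highest weight crystal of finite type $A$. Its highest element $\hat b$ has row $i$ of $T^{(c)}(b)$ at position $p_c+i$, and agrees with $b$ outside block $c$.
\end{enumerate}
\end{lemma}

\subsection{Demazure crystals}
Let $\Lambda_v$, for $v\in\Z/M$, be the fundamental weights. For a dominant weight $\Lambda=\sum_v l_v\Lambda_v$, of \emph{level} $\sum_v l_v$, let $B(\Lambda)$ be the highest weight crystal and $u_\Lambda$ its highest element. The $v$-signature of $u_\Lambda\otimes b$ is that of $b$ preceded by $l_v$ plus signs. The number of surviving plus signs is denoted $\varphi_v$.

Call a crystal \emph{integrable} if each of its components is isomorphic to some $B(\Lambda)$. Tensor products of integrable crystals are integrable. For a subset $S$, let $\mathcal F_vS=\{\tf_v^{\,j}z: z\in S,\ j\ge0\}\setminus\{0\}$. A \emph{Demazure crystal} in $B(\Lambda)$ is a set $\mathcal F_{v_1}\cdots\mathcal F_{v_l}\{u_\Lambda\}$. A subset of an integrable crystal is \emph{Demazure} if its intersection with each component is empty or a Demazure crystal. We use three published results.

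\begin{itemize}
\item[(D1)] If $S$ is Demazure, then every $v$-string meets $S$ in nothing, in its highest element only, or in the whole string \cite{Kas}. In particular, $S\cup\{0\}$ is closed under every $\te_v$.
\item[(D2)] If $S$ is Demazure and $\Theta$ is dominant, then $u_\Theta\otimes S$ is Demazure \cite{Jos,LLM}.
\item[(D3)] If $\Lambda$ has level $j$, then $B(\Lambda)\otimes B^{1,j}\cong B(\Lambda')$ for a dominant $\Lambda'$ of level $j$ \cite{KMN1,KMN2}.
\end{itemize}

\begin{lemma}\label{lem:integrable}
If $\Lambda$ has level at least $\max_j n_j$, then $B(\Lambda)\otimes B^{1,n_1}\otimes B^{1,n_2}\otimes\cdots$ is integrable.
\end{lemma}
\begin{proof}
Write $\Lambda=\Lambda'+\Lambda''$ with both summands dominant and $\Lambda''$ of level $n_1$. Then $B(\Lambda)$ is a component of $B(\Lambda')\otimes B(\Lambda'')$. By (D3), $B(\Lambda)\otimes B^{1,n_1}$ is integrable, and its components have the same level as $\Lambda$. Repeat with the remaining factors.
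\end{proof}

\begin{lemma}\label{lem:transfer}
Let $S$ be Demazure, and let $\psi$ be an injection of $S$ into an integrable crystal. Suppose that $\varphi_v(\psi z)=\varphi_v(z)$ and $\te_v\psi(z)=\psi(\te_vz)$ for all $z\in S$ and all $v$, where $\psi(0)=0$. Then $\psi(S)$ is Demazure.
\end{lemma}
\begin{proof}
If $u\in S$ is a highest element, then $\psi(u)$ is a highest element of the same weight, so their components are isomorphic. A sequence of operators $\te_v$ raising $z\in S$ to $u$ also raises $\psi(z)$ to $\psi(u)$. Hence the isomorphism sends $z$ to $\psi(z)$. Distinct components have distinct images because $\psi$ is injective.
\end{proof}

\section{The catabolism formula}\label{sec:main}

In this section we prove Theorem~\ref{thm:cat} by showing that both sides of \eqref{eq:main} obey the same recursion in the number of steps.

Fix a labeled dominant datum $\dd$ with $\ell$ rows of total size $n$. For $1\le k\le s+1$, let $\dd_k$ consist of the steps $k,\ldots,s$ with their labels, and put
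\[
D_k=\sum_{\TT\in\CT(\dd_k)}\wt(\TT)\,s_{\shape(\TT)}(\x).
\]
Let $N=n+\ell+3$ and $M=rN$. Frame $1$ is $p^1_c=-cN$. Frame $k+1$ is obtained from frame $k$ by adding $a_k$ to $p_c$ for all $c\equiv c_k$. Thus the first $a_k$ positions of block $c_k$ pass to the end of block $c_k+1$. Every block of every frame has at least $n+3$ positions.

Let $\mathcal C_k$ be the set of arrays whose $r$-tableau in frame $k$ lies in $\CT(\dd_k)$, and let $\wt_k(b)$ be the weight of that $r$-tableau. By Lemma~\ref{lem:RSK}(1),
\begin{equation}\label{eq:D-arrays}
D_k=\sum_{b\in\mathcal C_k}\wt_k(b)\,x^b\qquad\text{in the block alphabets of frame }k.
\end{equation}

For the rest of the section, when $k\le s$ is fixed we abbreviate $c=c_k$, $\nu=\nu^k$, $a=a_k$ and $p=p^k_c$. We write $j_1<\cdots<j_a$ for the labels of step $k$, and $J$ for the interior nodes of block $c$ in frame $k$.

\subsection{The recursion for $H_\dd$}
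Let $\pi_v f=(x_vf-x_{v+1}f')/(x_v-x_{v+1})$, where $f'$ is $f$ with $x_v$ and $x_{v+1}$ exchanged. Let $\pi_J$ be the product of the $\pi_v$ along a reduced word for the longest permutation of block $c$. It sends a monomial in that block with exponent vector $\alpha$ to $s_\alpha$.

\begin{lemma}\label{lem:recursion}
Let $F$ be symmetric in each of the $r$ alphabets, of degree at most $n$. Let $F^*$ be its value in the block alphabets of frame $k+1$, with $x_{p+1},\ldots,x_{p+a}$ each multiplied by $t_c$. Then, in the block alphabets of frame $k$,
\[
\mathsf H^c_\nu F=\pi_J\big(x_{p+1}^{\nu_1}\cdots x_{p+a}^{\nu_a}\,F^*\big).
\]
\end{lemma}
\begin{proof}
Put $z_i=x_{p+i}$ for $1\le i\le a$. Separating these variables from alphabet $c+1$ gives
\[
F^*=\sum_{\alpha\in\N^a}t_c^{|\alpha|}z^\alpha\,h_\alpha(\x^{(c+1)})^\perp F,
\]
where the right side is evaluated in the blocks of frame $k$ with the $z_i$ omitted. Let $X'$ be the remaining variables of block $c$; there are at least $n$ of them. Now $s_\lambda(X')$ is the symmetrization of the monomial in $X'$ with exponent $\lambda$, and $\pi_J$ absorbs this symmetrization. So $\pi_J(z^\beta s_\lambda(X'))=s_{(\beta,\lambda)}$. Comparing with \eqref{eq:current} finishes the proof.
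\end{proof}

\subsection{Inserting the smallest letters}
For an array $b$ with the content of $\dd_{k+1}$, let $\iota(b)$ be obtained by adding $\nu_i$ copies of $j_i$ to $b_{p+i}$, for $1\le i\le a$. Let $\eta(b)=|b_{p+1}|+\cdots+|b_{p+a}|$. Define
\[
\mathcal A=\iota(\mathcal C_{k+1}),\qquad g(\iota b)=t_c^{\eta(b)}\wt_{k+1}(b)\quad(b\in\mathcal C_{k+1}).
\]

\begin{lemma}\label{lem:highest}
Let $b$ have the content of $\dd_k$, and let $\hat b$ be the highest element of its $J$-component. Then $b\in\mathcal C_k$ if and only if $\hat b\in\mathcal A$. In that case $\wt_k(b)=g(\hat b)$.
\end{lemma}
\begin{proof}
Let $\TT$ be the $r$-tableau of $b$ in frame $k$. By Lemma~\ref{lem:RSK}, $\hat b$ has the same $r$-tableau and carries the rows of $T^{(c)}$ at positions $p+1,p+2,\ldots$. So step $k$ applies to $\TT$ exactly when $\hat b=\iota(b')$ for some array $b'$. In that case $b'_{p+1},\ldots,b'_{p+a}$ are the words $w_1,\ldots,w_a$ of Definition~\ref{def:cat}. In frame $k+1$ these positions come last in block $c+1$, so their words are read first. Hence the $r$-tableau of $b'$ in frame $k+1$ is the result of applying step $k$ to $\TT$. The weight of that step is $t_c^{\eta(b')}$.
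\end{proof}

Let $l^k_e$ be the first row of color $e$ in $\dd_k$, or $0$ if there is none, and set
\[
\Lambda^k=\sum_{e=0}^{r-1}l^k_e\,\Lambda_{p^k_e}.
\]
The rows with a given label have distinct colors. So, by dominance, no letter of $\dd_k$ has multiplicity above the level of $\Lambda^k$. By Lemma~\ref{lem:integrable}, the tensor product of $B(\Lambda^k)$ with the crystal of arrays having the content of $\dd_k$ is integrable. Since $\Lambda^k$ is supported on boundary nodes, the interior operators act on $u_{\Lambda^k}\otimes b$ exactly as they act on $b$.

Put $\nu_{a+1}=l^{k+1}_c$ and
\[
\Theta=\sum_{i=1}^a(\nu_i-\nu_{i+1})\Lambda_{p+i}.
\]
This weight is dominant because $\dd$ is dominant.

\begin{lemma}\label{lem:signature}
Let $b\in\mathcal C_{k+1}$. For every $v$, the elements
\[
u_{\Lambda^k}\otimes\iota(b)\qquad\text{and}\qquad u_\Theta\otimes u_{\Lambda^{k+1}}\otimes b
\]
have the same value of $\varphi_v$. Moreover, $\te_v$ either kills both or replaces $b$ by $\te_vb$ in both.
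\end{lemma}
\begin{proof}
All letters of $b$ are at least $j_a$. We first show that $j_a$ does not occur in $b_{p+a+1}$. This position lies in block $c$ of frame $k+1$. During the catabolism of $b$, all copies of $j_a$ are deleted by the steps of $\dd_{k+1}$ having a row labeled $j_a$. These form an initial segment of $\dd_{k+1}$, and none has color $c$. A letter leaves component $c$ only in a step of color $c$. So component $c$ contains no $j_a$.

Consequently, in every signature of $\iota(b)$, the signs of the inserted letters may be listed before those of $b$. Together with the signs of $u_{\Lambda^k}$ they form the prefix
\[
+^{\nu_1}-^{\nu_1}\ \text{ at }v=p,\qquad +^{\nu_i}-^{\nu_{i+1}}\ \text{ at }v=p+i\ \ (0<i<a),\qquad +^{\nu_a}\ \text{ at }v=p+a.
\]
These reduce to $0$, $\nu_i-\nu_{i+1}$ and $\nu_a$ plus signs, which are the coefficients of $\Theta+\Lambda^{k+1}$ at these nodes. At every other node the inserted letters contribute nothing, and $\Lambda^k$ and $\Theta+\Lambda^{k+1}$ have the same coefficient. So the two signatures agree after these cancellations.
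\end{proof}

\subsection{The recursion for $D_k$}
Set $\theta^k_v=t_e$ if $v=p^k_e$ is a boundary node of frame $k$, and $\theta^k_v=1$ otherwise.

\begin{proposition}\label{prop:main}
For $1\le k\le s+1$, the following hold.
\begin{enumerate}
\item[(a)] The set $u_{\Lambda^k}\otimes\mathcal C_k$ is Demazure.
\item[(b)] If $b\in\mathcal C_k$ and $\te_v(u_{\Lambda^k}\otimes b)\neq0$, then $\wt_k(\te_vb)=\wt_k(b)/\theta^k_v$.
\item[(c)] If $k\le s$, then $D_k=\mathsf H^{c}_{\nu}D_{k+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use descending induction on $k$. For $k=s+1$ the only array is empty and $\Lambda^k=0$, so there is nothing to check. Let $k\le s$.

\emph{Step 1: proof of (a).} By induction and (D2), the set $u_\Theta\otimes u_{\Lambda^{k+1}}\otimes\mathcal C_{k+1}$ is Demazure. By Lemmas~\ref{lem:transfer} and~\ref{lem:signature}, so is $u_{\Lambda^k}\otimes\mathcal A$. By (D1), any $J$-component that meets $\mathcal A$ has its highest element in $\mathcal A$. Lemma~\ref{lem:highest} now shows that $\mathcal C_k$ is the union of the $J$-components that meet $\mathcal A$.

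Let $v_1,\ldots,v_l$ be a reduced word for the longest permutation of block $c$. Put $\mathcal A_0=\mathcal A$ and $\mathcal A_i=\mathcal F_{v_i}\mathcal A_{i-1}$. Each $u_{\Lambda^k}\otimes\mathcal A_i$ is Demazure. Applying $\mathcal F_{v_l}\cdots\mathcal F_{v_1}$ to the highest element of a $J$-component yields the entire component \cite{Kas}. Hence $\mathcal A_l=\mathcal C_k$, which proves (a).

\emph{Step 2: proof of (b).} Let $b\in\mathcal C_{k+1}$, and suppose $\te_v(u_{\Lambda^k}\otimes\iota b)\ne0$. By Lemma~\ref{lem:signature}, the result is $u_{\Lambda^k}\otimes\iota(\te_vb)$, and also $\te_v(u_{\Lambda^{k+1}}\otimes b)\neq0$. By induction, $\te_v$ divides $\wt_{k+1}$ by $\theta^{k+1}_v$. It raises $\eta$ by one if $v=p+a$, lowers it by one if $v=p$, and otherwise preserves it. The frames $k$ and $k+1$ differ only in that the boundary node $p$ is replaced by $p+a$. Therefore $\te_v$ divides $g$ by $\theta^k_v$.

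For an element $z=\tf_{y_1}\cdots\tf_{y_j}u$ of an integrable crystal, with $u$ a highest element, put $\theta(z)=\theta^k_{y_1}\cdots\theta^k_{y_j}$. This is well defined because the affine simple roots are linearly independent. Each element of $u_{\Lambda^k}\otimes\mathcal A$ can be raised to a highest element without leaving that set. So for $b\in\mathcal A$, the ratio $g(b)/\theta(u_{\Lambda^k}\otimes b)$ depends only on the component of $u_{\Lambda^k}\otimes b$. For $b\in\mathcal C_k$, Lemma~\ref{lem:highest} and the equality $\theta^k_v=1$ for $v\in J$ give
\[
\frac{\wt_k(b)}{\theta(u_{\Lambda^k}\otimes b)}=\frac{g(\hat b)}{\theta(u_{\Lambda^k}\otimes\hat b)}.
\]
The left side thus depends only on the component, which proves (b). The same identity shows that $g=\wt_k$ on $\mathcal A$.

\emph{Step 3: proof of (c).} By \eqref{eq:D-arrays} and Step 2,
\begin{equation}\label{eq:sumA}
x_{p+1}^{\nu_1}\cdots x_{p+a}^{\nu_a}\,D_{k+1}^*=\sum_{b\in\mathcal A}g(b)\,x^b=\sum_{b\in\mathcal A}\wt_k(b)\,x^b.
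\end{equation}
Let $K$ be a $J$-component meeting $\mathcal A$. The operator $\pi_v$ sends the monomial of the highest element of a $v$-string to the sum over the string, and it fixes that sum. So (D1) gives
\[
\pi_{v_i}\sum_{b\in\mathcal A_{i-1}\cap K}x^b=\sum_{b\in\mathcal A_i\cap K}x^b,\qquad\text{and hence}\qquad \pi_J\sum_{b\in\mathcal A\cap K}x^b=\sum_{b\in K}x^b .
\]
The weight $\wt_k$ is constant on $K$ by Lemma~\ref{lem:RSK}(2). Apply $\pi_J$ to \eqref{eq:sumA}. The left side becomes $\mathsf H^c_\nu D_{k+1}$ by Lemma~\ref{lem:recursion}, and the right side becomes $D_k$ by \eqref{eq:D-arrays}. Each block has at least $n$ variables, so this is an identity of symmetric functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cat}]
We have $D_{s+1}=1$. Proposition~\ref{prop:main}(c) gives $D_1=\mathsf H^{c_1}_{\nu^1}\cdots\mathsf H^{c_s}_{\nu^s}(1)=H_\dd$.
\end{proof}

\section{The charge formula and consequences}\label{sec:charge}

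For $\TT\in\CT(\mm)$, write $\wt(\TT)=t_0^{d_0}\cdots t_{r-1}^{d_{r-1}}$. We call the $r$ consecutive steps labeled $j$ the $j$th \emph{round}.

\begin{lemma}\label{lem:charge}
We have $d_{r-1}=\charge(\TT)$.
\end{lemma}
\begin{proof}
We induct on the number of rounds. In the first round, let $S_c$ be the word of what remains of component $c$ once its first row is removed, and let $w$ be the word moved in the last step. The steps of color $c<r-1$ only regroup consecutive letters and apply Knuth relations. Hence $\word(\TT)$ is Knuth equivalent to
\[
S_0\,1^{\mu_1^{(0)}}\,S_1\,1^{\mu_1^{(1)}}\cdots S_{r-1}\,1^{\mu_1^{(r-1)}}\,w .
\]
After the round we have an $r$-tableau $\TT'$ with no letter $1$, whose components have words Knuth equivalent to $wS_0,S_1,\ldots,S_{r-1}$. By \eqref{eq:cyclage},
\[
\charge(\TT)=|w|+\charge(y),\qquad y=w\,S_0\,1^{\mu_1^{(0)}}\cdots S_{r-1}\,1^{\mu_1^{(r-1)}}.
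\]

Every $2$ in a component $e>c$ of $\TT'$ must be deleted in the second round, by a step of color greater than $c$. So the number of $2$'s in $y$ to the right of the factor $1^{\mu_1^{(c)}}$ is at most $\sum_{e>c}\mu_2^{(e)}\le\sum_{e>c}\mu_1^{(e)}$. It follows that the $i$th $2$ from the right in $y$, if it exists, lies to the left of the $i$th $1$ from the right.

The $i$th scan in the definition of charge therefore selects these two letters, both with index $0$. It then continues exactly as the $i$th scan of the word $wS_0\cdots S_{r-1}$, whose smallest letter is $2$. Thus $\charge(y)=\charge(\TT')$, where the letters of $\TT'$ are lowered by one. The induction hypothesis completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:charge}]
Let $\TT\in\CT(\mm)$ have shape $\ll$. Component $c$ starts with $|\lambda^{(c)}|$ letters, receives $d_{c-1}$, sends away $d_c$, loses $|\mu^{(c)}|$ by deletion, and ends empty. So $d_c-d_{c-1}=|\lambda^{(c)}|-|\mu^{(c)}|$, which gives
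\[
d_0+\cdots+d_{r-1}=r\,d_{r-1}+\sum_{c=0}^{r-1}c\,\big(|\mu^{(c)}|-|\lambda^{(c)}|\big).
\]
Now apply Theorem~\ref{thm:cat} and Lemma~\ref{lem:charge}.
\end{proof}

Suppose that only $\mu^{(r-1)}$ is nonempty. Each round then carries all copies of the smallest letter to the first row of the last component, so every $r$-tableau of the correct content is catabolizable. In this way Theorem~\ref{thm:charge} recovers the formulas of \cite{LS} and \cite{LiuShoji}.

Now let $r=2$. Write $\bar\mu=\mu^{(0)}+\mu^{(1)}$ and $n(\bar\mu)=\sum_j(j-1)\bar\mu_j$. The $\mathrm{GL}_n$-orbits $\mathcal O_{\mm}$ on the enhanced nilpotent cone, which consists of pairs of a vector and a nilpotent matrix, are indexed by $2$-partitions of $n$. Achar--Henderson \cite{AH} proved that for $z\in\mathcal O_{\mm}$,
\[
\sum_i\dim\mathcal H^{2i}_z\,IC(\overline{\mathcal O_{\ll}})\;t^{2i}=t^{b(\mm)-b(\ll)}K_{\ll\mm}(t^{-1}),\qquad b(\mm)=2n(\bar\mu)+|\mu^{(1)}|.
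\]
Substituting Theorem~\ref{thm:charge} gives a count of each stalk.

\begin{corollary}
For $z\in\mathcal O_{\mm}$, the dimension of $\mathcal H^{2i}_z\,IC(\overline{\mathcal O_{\ll}})$ is the number of $\TT\in\CT(\mm)$ of shape $\ll$ with $\charge(\TT)=n(\bar\mu)-n(\bar\lambda)-i$.
\end{corollary}

\section{Vanishing of higher cohomology}\label{sec:vanish}

Let $V=\bigoplus_cV_c$ be a complex vector space graded by color, with $\dim V_c$ equal to the number of rows of $\dd$ of color $c$. Thus $\dim V=\ell$. The \emph{convolution diagram} $\mathcal Z_\dd$ is the variety of pairs $(F,\phi)$ in which
\begin{itemize}
\item $V=F^0\supset\cdots\supset F^s=0$ is a flag of graded subspaces, with $F^{k-1}/F^k$ of dimension $a_k$ and concentrated in color $c_k$;
\item $\phi=(\phi_c\colon V_c\to V_{c+1})_c$ satisfies $\phi(F^{k-1})\subset F^k$ for all $k$.
\end{itemize}
Let $\mathcal W_\dd=\bigotimes_k\mathbb S_{\nu^k}(F^{k-1}/F^k)$, where $\mathbb S$ denotes the Schur functor. The cohomology of $\mathcal W_\dd$ is graded by degree in each $\phi_c$. The summand of degree zero in $\phi_{r-1}$ is the corresponding cohomology for the path quiver.

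\subsection{A compactification}
For $j\in\Z$ let $V_j$ be a copy of $V_{j\bmod r}$. Let $\sigma$ be the shift $V_j\to V_{j+r}$ on $\bigoplus_{j\in\Z}V_j$, and put $V_{\le j}=\bigoplus_{i\le j}V_i$. Let $Y$ parametrize families of subspaces $L^k_j$, for $j\in\Z$ and $0\le k\le s$, such that $L^0_j=V_{\le j}$, $L^k_{j+r}=\sigma L^k_j$, and
\[
\begin{cases}
L^k_j=L^{k-1}_j&\text{if }j\not\equiv c_k,\\
L^{k-1}_{j-1}\subset L^k_j\subset L^{k-1}_j,\quad\dim L^{k-1}_j/L^k_j=a_k&\text{if }j\equiv c_k.
\end{cases}
\]
By induction, $L^k_{j-1}\subset L^{k-1}_{j-1}\subset L^k_j$ for all $j$ and all $k\geq1$. For $j\equiv c_k$, the dimension of $L^{k-1}_j/L^{k-1}_{j-1}$ is at least the number of rows of color $c_k$ in $\dd_k$, so it is at least $a_k$. Hence $Y$ is a tower of Grassmann bundles. Let $\mathcal Q_k=L^{k-1}_{c_k}/L^k_{c_k}$ and $\mathcal D=\bigotimes_k\det\mathcal Q_k$.

\begin{lemma}\label{lem:open}
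The variety $\mathcal Z_\dd$ is isomorphic to the nonvanishing locus of a section of $\mathcal D$. Under this isomorphism, $F^{k-1}/F^k$ is the restriction of $\mathcal Q_k$.
\end{lemma}
\begin{proof}
Take the product of the determinants of the maps $V_j\to L^0_j/L^s_j$ for $0\le j<r$. Where it does not vanish, $L^k_j=L^s_j\oplus F^k_j$ with $F^k_j=L^k_j\cap V_j$. Define $\phi\colon V_{j-1}\to V_j$ by $y-\phi(y)\in L^s_j$. The inclusion $L^{k-1}_{j-1}\subset L^k_j$ then says that $\phi(F^{k-1}_{j-1})\subset F^k_j$. So $(F,\phi)\in\mathcal Z_\dd$.

The spaces $L^s_j$ increase with $j$, so $L^s_j$ contains $(1-\phi)V_{\le j-1}$. Both are complements of $V_j$ in $V_{\le j}$, so they are equal. The inverse morphism is therefore $L^k_j=(1-\phi)V_{\le j-1}\oplus F^k_j$.
\end{proof}

Let $Y'\to Y$ be the bundle of refinements $L^{k-1}_{c_k}=L^{k,0}\supset L^{k,1}\supset\cdots\supset L^{k,a_k}=L^k_{c_k}$ with one-dimensional quotients. It is a tower of projective bundles: $L^{k,i}$ is any hyperplane of $L^{k,i-1}$ that contains $L^{k-1}_{c_k-1}$. The next proof is the standard log Fano argument for Bott--Samelson varieties; compare \cite{AS}.

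\begin{lemma}\label{lem:nef}
Every nef line bundle $\mathcal L$ on $Y'$ has vanishing higher cohomology.
\end{lemma}
\begin{proof}
Consider complete chains $(E_y)_{y\in\Z}$ with $\dim E_y/E_{y-1}=1$ and $E_{y+\ell}=\sigma E_y$. An \emph{elementary modification} at $y$ replaces $E_y$ by any $E'_y$ strictly between $E_{y-1}$ and $E_{y+1}$, and changes its $\sigma$-translates accordingly. The choices form a $\mathbb P^1$.

Start with a fixed complete chain containing every $L^0_j$. To choose $L^{k,i}$, write $L^{k-1}_{c_k-1}=E_u$ and $L^{k,i-1}=E_v$ in the current chain, so that $0<v-u\le\ell$. Modify successively at $u+1,\ldots,v-1$, and take $L^{k,i}$ to be the resulting $E_{v-1}$. This does not disturb $E_u$ or the spaces $L_j^{k-1}$ with $j\not\equiv c_k$. A general hyperplane $L$ of $E_v$ containing $E_u$ arises from exactly one sequence of choices, namely $E'_y=L\cap E_{y+1}$.

We obtain a tower $\widetilde Y$ of $\mathbb P^1$-bundles with a birational morphism to $Y'$. Both varieties are smooth and projective, so it suffices to prove vanishing for the pullback of $\mathcal L$.

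Each $\mathbb P^1$-bundle has the section $E'_y=E_y$. The pullbacks $Z_1,Z_2,\ldots$ of these sections form a simple normal crossing divisor. Each section is relatively ample, so some $A=\sum_i\alpha_iZ_i$ with all $\alpha_i>0$ is ample.

At any stage, let $\delta_y=c_1(V_{\le j}/E_y)$ for $j\gg0$. This class depends only on $y$ modulo $\ell$. It is nef because $V_{\le j}/E_y$ is globally generated, and it is zero for the initial chain. For a modification at $y$, the relative tangent bundle is $\mathrm{Hom}(E'_y/E_{y-1},E_{y+1}/E'_y)$, of class $2\delta'_y-\delta_{y-1}-\delta_{y+1}$. The section is the zero locus of $E'_y/E_{y-1}\to E_{y+1}/E_y$, of class $\delta'_y+\delta_y-\delta_{y-1}-\delta_{y+1}$. The difference is $\delta'_y-\delta_y$. Summing over all modifications gives
\[
-K_{\widetilde Y}=\sum_iZ_i+\sum_{y=1}^{\ell}\delta_y,
\]
where now the $\delta_y$ belong to the final chain. For small rational $\epsilon>0$, the divisor $\Delta=\sum_i(1-\epsilon\alpha_i)Z_i$ has coefficients in $(0,1)$, and
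\[
c_1(\mathcal L)-(K_{\widetilde Y}+\Delta)=c_1(\mathcal L)+\sum_y\delta_y+\epsilon A
\]
is ample. The Kawamata--Viehweg vanishing theorem completes the proof.
\end{proof}

\subsection{Proof of the vanishing theorem}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
Let $\mathcal E=\bigotimes_k\mathbb S_{\nu^k}\mathcal Q_k$ on $Y$. By Lemma~\ref{lem:open},
\[
H^i(\mathcal Z_\dd,\mathcal W_\dd)=\varinjlim_j H^i(Y,\mathcal E\otimes\mathcal D^{j}).
\]
Tensoring with $\mathcal D$ adds $1$ to every row, which preserves dominance. So it suffices to show that $H^i(Y,\mathcal E)=0$ for $i>0$ and every dominant datum.

By the relative Borel--Weil--Bott theorem, $H^i(Y,\mathcal E)=H^i(Y',\mathcal L)$, where
\[
\mathcal L=\bigotimes_{k,i}\big(L^{k,i-1}/L^{k,i}\big)^{\nu^k_i}=\bigotimes_{k,i}\det\big(L^0_{c_k}/L^{k,i}\big)^{\nu^k_i-\nu^k_{i+1}}.
\]
Here $\nu^k_{a_k+1}$ is the next row of color $c_k$, or $0$ if there is none. The exponents on the right are nonnegative by dominance, and each determinant is globally generated. Hence $\mathcal L$ is nef, and Lemma~\ref{lem:nef} applies.
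\end{proof}

By Bott's theorem and \eqref{eq:raising}, the coefficient of $s_{\ll}$ in $H_\dd$ is the graded multiplicity of $\bigotimes_c\mathbb S_{\lambda^{(c)}}V_c$ in the Euler characteristic of $\mathcal W_\dd$; see \cite{OS1}. Theorems~\ref{thm:cat} and~\ref{thm:vanish} therefore combine as follows.

\begin{corollary}
For dominant $\dd$, the graded multiplicity of $\bigotimes_c\mathbb S_{\lambda^{(c)}}V_c$ in $H^0(\mathcal Z_\dd,\mathcal W_\dd)$ is $\sum\wt(\TT)$, summed over the $\dd$-catabolizable $r$-tableaux of shape $\ll$.
\end{corollary}

\end{document}
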